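\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\tI}{\mathsf{I}}
\newcommand{\tSq}{\mathsf{Sq}}
\newcommand{\eps}{\varepsilon}
\newcommand{\partition}{\textsc{3-Partition}}

\title{Tetris is Hard, Just by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demaine, Hohenberger, and Liben-Nowell proved that offline Tetris is
$\np$-complete for four objectives: rows cleared, tetrises, maximum height,
and pieces placed before a loss. They also proved that, for a sequence of $p$
pieces, the first and last are $\np$-hard to approximate within $p^{1-\eps}$,
and the third within $2-\eps$. We give a short proof of all these results,
under all the rule variations that they treat. One reduction serves every
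objective. It uses only straight pieces and squares, and its soundness follows
from counting, with no enumeration of placements. The idea is to write the
numbers of a \partition{} instance into the gameboard instead of the piece
sequence. The reduction also shows that it is $\np$-hard to decide whether even
one tetris can be scored.
\end{abstract}

\section{Introduction}

Tetris has been known to be computationally hard since the work of Demaine,
Hohenberger, and Liben-Nowell~\cite{DHL} in 2002. Their proof analyzes dozens
of local configurations, and has since been shortened by better gadgets. In
this paper we change the encoding, so that the case analysis is not needed at
all.

\paragraph{The game of Tetris.}
Tetrominoes fall one at a time into a partly filled rectangular gameboard. The
player steers each one until it comes to rest, and full rows disappear.
Clearing four rows with one piece is called a \emph{tetris}. In the
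\emph{offline} game, the board and a finite sequence of $p$ pieces are given as
input.

\paragraph{Our results.}
We reprove the main theorem of~\cite{DHL}. Each of the following problems is
$\np$-complete, and hard to approximate as stated for every constant $\eps>0$:
\begin{itemize}
\item maximizing the number of cleared rows, within a factor of $p^{1-\eps}$;
\item maximizing the number of pieces placed before a loss, within
  $p^{1-\eps}$;
\item minimizing the greatest height of a filled gridsquare, within $2-\eps$;
\item maximizing the number of tetrises, within any factor.
\end{itemize}
The gap in the last item is not proved in~\cite{DHL}. As there, hardness
survives limits on the player's agility, restrictions of the piece set, and
changes to the rules for losing and rotating (Theorem~\ref{thm:final}).

We reduce from \partition, which asks us to split given numbers into $s$ groups
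of sum $T$. Each number $a$ becomes a \emph{well} of size $a$: a room that
holds $a$ squares, above a narrow shaft that holds $a$ straight pieces. The
pieces arrive in $s$ identical rounds, each of $T$ straight pieces followed by
$T$ squares. A square in a room caps the shaft, so the shaft must be filled
first. Now consider the wells that contain a square after $k$ rounds. Their
total size is at most $kT$, because only $kT$ straight pieces have arrived. It
is at least $kT$, because they hold $kT$ squares. So each round adds wells of
total size exactly $T$, which gives the partition. The rest of the construction
keeps the player from wasting pieces or clearing rows early, and amplifies the
gap.

\paragraph{Related work: Tetris.}
In~\cite{DHL}, each \emph{group} is a bucket in the board and each
\emph{number} is a run of pieces. The main difficulty is to show that a run
cannot be split among buckets. Breukelaar, Hoogeboom, and Kosters~\cite{BHK}
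found much simpler buckets, leading to the joint paper~\cite{BDH}. That proof
uses five piece types, and still examines the possible placements of the pieces
that open, fill, and close a bucket. The same encoding is used for hard
drops~\cite{Tem} and for boards with few rows or columns~\cite{ACD}.

The closest later work is that of the MIT Hardness Group~\cite{MIT24}, which
adapts a reduction from~\cite{Total}. They prove that clearing the board is
hard with any two piece types, including the two used here, under the Super
Rotation System. Their numbers are again runs of pieces, each enclosed by
sequences that block all buckets but one and later reopen them. Recently,
hardness has been proved for a single piece type~\cite{MIT26,IYS}, by more
elaborate reductions from variants of satisfiability and graph orientation.

We exchange the roles of the board and the sequence. Nothing then has to be
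kept together, and no gadget has to select, block, or reopen a bucket. We have
not seen this encoding used for Tetris. From~\cite{DHL} we borrow the choice of
\partition, the exact area count, the idea of a lock that delays clearing, and
the reservoir in a board of odd width. We use none of its lemmas.

\paragraph{Related work: scheduling.}
Cutting time into $s$ windows of length $T$, each of which must be used
exactly, is a standard way to reduce \partition{} to scheduling problems; see,
for example, Garey, Johnson, and Sethi~\cite{GJS}. Our wells resemble two-stage
jobs, and our rounds play the part of the windows.

\section{Rules of Tetris}
\label{sec:rules}

We use the model of~\cite{DHL}, and recall what we need of it.

\paragraph{The gameboard.}
The board has $m$ rows, numbered upward, and $n$ columns, numbered from the
left. Each gridsquare is filled or unfilled, and those outside the board count
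as filled. Two gridsquares are \emph{neighbors} if they share an edge.

\paragraph{Game pieces.}
Of the seven tetrominoes we need only the straight piece $\tI$ and the
$2$-by-$2$ square $\tSq$.

\paragraph{Rotating pieces.}
We allow any rotation model with the following two properties.
\begin{enumerate}
\item[(R1)] Rotation is local. Its outcome depends only on the pattern of
  gridsquares within a constant distance of the piece, and it leaves the piece
  on unfilled gridsquares within that distance. If all those gridsquares are
  unfilled, the piece does turn by $90^\circ$.
\item[(R2)] A rotation never carries the piece to a different connected
  component of the unfilled gridsquares.
\end{enumerate}

\paragraph{Playing the game.}
A piece starts in the middle of the board, with its highest gridsquares in row
$m$. The player may rotate it, slide it one column, or drop it one row, through
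unfilled gridsquares. It may be \emph{fixed} when some gridsquare directly
beneath it is filled. Full rows are then cleared, the rows above them fall, and
empty rows are added at the top. The player \emph{loses} if the starting
position of the next piece is blocked. A \emph{play} is a legal sequence of
moves, ending when the pieces run out or the player loses. We regard rows and
their gridsquares as keeping their identity when they fall.

A piece \emph{enters} a set of gridsquares if it is fixed on at least one of
them. A set of unfilled gridsquares below the top row is \emph{sealed} if all
its neighbors outside the set are filled. Slides and drops keep a piece in its
component, and by (R2) so do rotations. Hence:

\begin{fact}\label{fact:sealed}
A piece cannot enter a set that is sealed when the piece appears.
\end{fact}

\paragraph{The Tetris problem.}
Given a board, a piece sequence, and a threshold for one of the four
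objectives, we ask whether some play meets the threshold.

\begin{lemma}\label{lem:np}
All four problems are in $\np$.
\end{lemma}
\begin{proof}
The objectives depend only on where the pieces are fixed, so we may assume that
no piece repeats a position and orientation. A play then has $O(mnp)$ moves,
and can be guessed and simulated in polynomial time.
\end{proof}

\section{The Reduction}

An instance $\mathcal P$ of \partition{} consists of positive integers
$a_1,\dots,a_{3s}$ and $T$, with $T/4<a_j<T/2$ and $\sum_j a_j=sT$. Write
$a(S)=\sum_{j\in S}a_j$. It is a ``yes'' instance if $\{1,\dots,3s\}$ can be
partitioned into sets $A_1,\dots,A_s$ with $a(A_k)=T$ for all $k$.

\begin{theorem}[Garey and Johnson~\cite{GJ}]\label{thm:gj}
\partition{} is $\np$-complete, even when the numbers are written in unary.
\end{theorem}

Fix integer constants $c\ge2$ and $n_0$, large enough in terms of $\eps$ and
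the rotation model, and put
\[
q=2sT+2T,\qquad n=\text{the least odd integer above }\max(4q,n_0),\qquad
r=2n^c .
\]
The game $\mathcal G(\mathcal P)$ has $n$ columns and $m=r+2n$ rows. Sections
\ref{sec:complete} and~\ref{sec:sound} and Lemma~\ref{lem:no} hold equally for
any larger $m$.

\begin{figure}[t]
\centering
\begin{minipage}{0.8\textwidth}
\small
\begin{verbatim}
column      1 2 3 4 5 6 7 8 9 ...

band 1      # # # # # # . . # . . # ~   rooms, two columns wide
            # # # # # # . . # . . # ~
band 2      # . . # # # . # # . . # ~
            # . . # # # . # # . . # ~
band 3      # # # . . # . # # . # # ~   shafts, one column wide
            # # # . . # . # # . # # ~
band 4      # . . # # # # # # . # # ~
            # . . # # # # # # . # # ~
band 5      # # # . . # # # # . # # ~
            # # # . . # # # # . # # ~
band 6      # . . # # # # # # . # # ~
            # . . # # # # # # . # # ~
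band 7      # # # . . # # # # # # # ~
            # # # . . # # # # # # # ~
                       :
band 2T     # . . # # # # # # # # # ~
            # . . # # # # # # # # # ~
band 2T+1   . # # # # # # # # # # # ~   the door, in column 1
            . # # # # # # # # # # # ~
            . # # # # # # # # # # # ~
            . # # # # # # # # # # # ~
reservoir   # . . . . . . . . . . . ~   r rows like this one
\end{verbatim}
\end{minipage}
\caption{The left end of the initial board, with wells of sizes $1$ and $2$
shown for illustration. Dots are unfilled gridsquares. The pockets alternate
between columns 2--3 and 4--5.}
\label{fig:board}
\end{figure}

\begin{description}
\item[Initial board:] See Figure~\ref{fig:board}. The lowest $r$ rows form the
\emph{reservoir}. Above them are $2T+1$ \emph{bands}, numbered from the top.
Bands $1,\dots,2T$ have two rows each, and band $2T+1$ has four. Since
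$4T+4\le n/2$, at least $3n/2$ rows remain above the bands; these are empty.
The top row of band~1 has \emph{depth}~1, the next has depth~2, and so on.
The bands and the reservoir are filled except for the following.
\begin{itemize}
\item \emph{Well $j$}, for $1\le j\le 3s$. Its \emph{room} occupies columns
  $3j+4$ and $3j+5$ at depths $1,\dots,2a_j$. Its \emph{shaft} occupies column
  $3j+4$ at depths $2a_j+1,\dots,6a_j$.
\item A \emph{pocket} in every band but the first. For $2\le i\le 2T$, the
  pocket of band $i$ is a $2$-by-$2$ square, in columns 2 and 3 if $i$ is even
  and in columns 4 and 5 if $i$ is odd. The pocket of band $2T+1$, called the
  \emph{door}, is its four gridsquares in column~1.
\item Columns $2,\dots,n$ of the reservoir.
\end{itemize}
Since $6a_j<4T$ and $9s+5<n$, every well lies in bands $1,\dots,2T$, and has
filled walls and a filled bottom. No row is full.

\item[Pieces:] With exponents denoting repetition, the sequence is
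\[
\underbrace{\tI^T\,\tSq^T\ \cdots\ \tI^T\,\tSq^T}_{s\text{ \emph{rounds}}}
\quad \tSq^{2T-1}\quad \tI\quad \tSq^{r(n-1)/4}.
\]
The last $\tI$ is the $q$th piece.
\end{description}
The number of pieces $p=q+r(n-1)/4$ satisfies $r\le p\le rn$. The game can be
written down in time polynomial in $s$ and $T$.

\section{Completeness}
\label{sec:complete}

\begin{theorem}[Completeness]\label{thm:complete}
If $\mathcal P$ is a ``yes'' instance, then some play places all $p$ pieces,
clears the whole board, scores a tetris, and never fills a gridsquare above
height $r+4T+4$.
\end{theorem}
\begin{proof}
We line up each piece in the empty rows, turning every $\tI$ upright by (R1),
and drop it straight down. In round $k$, drop $a_j$ of the $\tI$'s into shaft
$j$ for each $j\in A_k$. Then drop $a_j$ of the $\tSq$'s into room $j$ for each
$j\in A_k$. The empty pockets keep the lower bands from clearing, so the last
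piece of round $s$ completes the last well and clears just band~1.

Band~2 is now on top, and is full except for its pocket. The next $2T-1$
squares clear bands $2,\dots,2T$ in turn. The last $\tI$ drops into the door
and scores a tetris. Finally, each group of $(n-1)/2$ squares, dropped side by
side, clears two rows of the reservoir.
\end{proof}

\section{Soundness}
\label{sec:sound}

We show that no piece can enter the door unless $\mathcal P$ is a ``yes''
instance.

\subsection{The Pockets Form a Lock}

\begin{lemma}\label{lem:lock}
In any play, while a row of band $i$ remains, no piece enters the pocket of a
lower band or the reservoir. In particular, the bands can be cleared only in
order, from the top.
\end{lemma}
\begin{proof}
Suppose that a row of band $i$ remains when a piece appears. By induction on
the number of pieces, the lower pockets and the reservoir are still untouched,
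so no row below band $i$ has been cleared. The unfilled gridsquares of each
lower pocket, and those of the reservoir, are therefore still surrounded by
gridsquares that were filled from the start: consecutive pockets use disjoint
columns, and the door uses the one column that is filled in the reservoir.
These sets are sealed, and Fact~\ref{fact:sealed} applies.
\end{proof}

\subsection{Every Piece Is Needed}

For the rest of this section, fix a play in which some piece enters the door.

\begin{lemma}\label{lem:count}
The $\tI$'s of the $s$ rounds exactly fill the shafts. The $\tSq$'s among the
first $q-1$ pieces exactly fill the rooms and the $2$-by-$2$ pockets.
\end{lemma}
\begin{proof}
A gridsquare of the door or of a shaft has filled neighbors on its left and
right, so no $\tSq$ can cover it. The piece that enters the door is thus an
$\tI$, and at most $q-1$ pieces precede it. By Lemma~\ref{lem:lock}, these
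pieces have cleared bands $1,\dots,2T$. The shafts, rooms, and pockets of those
bands contain
\[
4sT+4sT+4(2T-1)=4(q-1)
\]
gridsquares, so the first $q-1$ pieces cover these gridsquares and no others.
The $4sT$ gridsquares of the shafts must be covered by $\tI$'s, and only $sT$
of these pieces are $\tI$'s. So the $\tI$'s cover exactly the shafts, and the
$\tSq$'s cover the rest.
\end{proof}

\begin{lemma}\label{lem:noclear}
No row is cleared before the last piece of round $s$ is fixed, and every
$\tSq$ of the $s$ rounds is placed in a room.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:lock} and~\ref{lem:count}, the first row to be cleared
belongs to band~1, and every $\tSq$ placed up to that moment goes into a room.
There it spans the room's width, and rests on the floor of the room or on
another $\tSq$. So rooms fill from the bottom up, and a row of band~1 is full
only when all the rooms are full. This takes $sT$ squares.
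\end{proof}

\subsection{Reading Off the Partition}

\begin{theorem}[Soundness]\label{thm:sound}
If some piece enters the door, then $\mathcal P$ is a ``yes'' instance.
\end{theorem}
\begin{proof}
The first $\tSq$ in a room covers the top of the shaft. Any unfilled part of
that shaft is then sealed, and by Lemma~\ref{lem:noclear} it stays sealed until
all the $\tI$'s of the rounds have been placed. But by Lemma~\ref{lem:count}
those $\tI$'s fill it. So each shaft is already full when its room receives a
$\tSq$.

Let $S_k$ be the set of wells that have received a $\tSq$ by the end of round
$k$. Their shafts are full, which takes $a(S_k)$ of the $kT$ straight pieces
played so far. Their rooms have space for $a(S_k)$ squares, and have received
all $kT$ squares played so far. Hence
\[
kT\le a(S_k)\le kT .
\]
Thus $\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_s=\{1,\dots,3s\}$,
and the sets $A_k=S_k\setminus S_{k-1}$ form a partition with $a(A_k)=T$.
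\end{proof}

\section{$\np$-Completeness and Inapproximability}

A door that stays shut is costly under every objective.

\begin{lemma}\label{lem:no}
If $\mathcal P$ is a ``no'' instance, then in every play
\begin{enumerate}
\item[(a)] there is no tetris;
\item[(b)] fewer than $n$ rows are cleared; and
\item[(c)] once $x$ pieces have been placed, some filled gridsquare has height
  at least $r+4x/n-n$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:sound} and Lemma~\ref{lem:lock}, no piece enters the door
or the reservoir. So every piece is fixed above band $2T+1$, and every cleared
row either belongs to bands $1,\dots,2T$ or is a \emph{new} row, one that began
empty.

(a) Only an $\tI$ meets four rows, so a tetris must come from one of the first
$q$ pieces. These cover $4q<n$ gridsquares in all, too few to fill a new row.
By Lemma~\ref{lem:lock}, one piece can clear rows of only one band, hence at
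most two rows.

(b) A $\tSq$ adds zero or two gridsquares to each row, and $n$ is odd. So every
new row that is cleared contains a gridsquare of one of the $sT+1$ straight
pieces. At most $4T+4(sT+1)\le4q<n$ rows are cleared.

(c) By (b), at least $4x-n^2$ gridsquares of the pieces are still on the board.
They lie above row $r$, with at most $n$ in each row.
\end{proof}

In each subsection below, a gap between ``yes'' and ``no'' instances gives
hardness by Theorem~\ref{thm:gj}, and Lemma~\ref{lem:np} gives membership
in~$\np$.

\subsection{Tetrises}

\begin{theorem}\label{thm:tetrises}
Maximizing the number of tetrises is $\np$-complete, and is $\np$-hard to
approximate within any factor.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:complete} and Lemma~\ref{lem:no}(a), the optimum is
positive exactly when $\mathcal P$ is a ``yes'' instance.
\end{proof}

\subsection{Cleared Rows and Lifetime}

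\begin{theorem}\label{thm:rows}
Maximizing the number of cleared rows and maximizing the number of pieces
placed are both $\np$-complete. For every constant $\eps>0$, both are
$\np$-hard to approximate within a factor of $p^{1-\eps}$.
\end{theorem}
\begin{proof}
For a ``yes'' instance, we can clear more than $r\ge p/n$ rows and place all
$p$ pieces. For a ``no'' instance, fewer than $n$ rows are cleared. Also, if
$x$ pieces are placed, then Lemma~\ref{lem:no}(c) gives
$r+4x/n-n\le m=r+2n$, so $x\le 3n^2/4$. For both objectives the gap exceeds
$p/n^2$. Taking $c\ge2/\eps$ gives $n^2\le r^\eps\le p^\eps$.
\end{proof}

\subsection{Height}

\begin{theorem}\label{thm:height}
Minimizing the greatest height of a filled gridsquare is $\np$-complete. For
every constant $\eps>0$, it is $\np$-hard to approximate within a factor of
$2-\eps$.
\end{theorem}
\begin{proof}
Give the board $m=3r$ rows, and recall that $n\le r/n$. For a ``yes'' instance,
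the height can be kept below $r+n\le r(1+1/n)$. For a ``no'' instance, a losing
play fills a gridsquare in one of the top two rows, above height $2r$. Any
other play places $p\ge r(n-1)/4$ pieces, and by Lemma~\ref{lem:no}(c) reaches
height at least $2r-r/n-n\ge 2r(1-1/n)$. The gap exceeds $2(n-1)/(n+1)$, which
is at least $2-\eps$ when $n_0\ge4/\eps$.
\end{proof}

\section{Varying the Rules of Tetris}

\subsection{Agility}
Taking moves away from the player cannot affect our bounds for ``no''
instances. In the play of Theorem~\ref{thm:complete}, a piece drops $O(1)$ rows
to get clear of the ceiling, rotates at most once, and slides at most
$n/2+O(1)$ columns before it falls straight down. There are at least $3n/2$
empty rows in which to do this. So for large $n_0$, one rotation or slide
between consecutive drops is enough; two are needed in~\cite{DHL}.

\subsection{Pieces}
The sequence uses only $\tI$ and $\tSq$. Each of the restricted piece sets
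of~\cite{DHL} contains both.

\subsection{Losing}
One may instead declare a loss when a fixed piece protrudes above the board,
tested either before or after rows are cleared. The play of
Theorem~\ref{thm:complete} fixes no piece near the top, and
Section~\ref{sec:sound} and Lemma~\ref{lem:no} do not refer to losses. A loss
still requires height at least $m-1$, and the bound $3n^2/4$ in
Theorem~\ref{thm:rows} grows by at most one, for the losing piece. So all the
gaps remain. On an infinitely tall board, where there are no losses, the proofs
for rows, tetrises, and height apply as they stand.

\subsection{Rotation}
Locality is part of the notion of a rotation model in~\cite{DHL}, and (R2) is
contained in the first of the four conditions that make a model
\emph{reasonable} there. We do not need the other three. We use (R2) only for
$\tI$ and $\tSq$, and it holds whenever a piece's positions before and after a
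rotation overlap. This covers the three concrete models of~\cite{DHL}. In the
instantaneous and continuous models the center of the piece stays in place. In
the model observed in implementations, a $\tSq$ does not move, and an $\tI$
passes between a row and a column of a fixed $4$-by-$4$ box.

\subsection{The Full Theorem}

\begin{theorem}\label{thm:final}
The hardness and inapproximability results of Theorems \ref{thm:tetrises},
\ref{thm:rows}, and~\ref{thm:height} hold under any combination of the
following:
\begin{enumerate}
\item the player may make only one rotation or slide (or any larger number)
  between drops;
\item the pieces come from any set that contains $\tI$ and $\tSq$;
\item losses are tested before, or after, full rows are cleared;
\item rotations follow any model satisfying (R1) and (R2), in particular any
  reasonable model.
\end{enumerate}
If there are no losses, the results for cleared rows, tetrises, and height
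still hold. \qed
\end{theorem}

\section{Conclusion and Future Work}

Once the numbers are stored in the board, the hardness of Tetris comes down to
one fact about the game: a shaft must be filled before it is covered. The
reduction leaves two questions.
\begin{itemize}
\item Our board is very wide, while eight columns suffice for the hardness of
  clearing and survival~\cite{ACD}. Is there an equally short proof for
  constant width?
\item A reservoir can only double the height. Is it hard to approximate the
  minimum height within some factor larger than~$2$?
\end{itemize}

\end{document}
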